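# Dual description of fuzzy spheres beyond spherical symmetry and beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract**

A fuzzy $2k$-sphere of D0-branes has a dual description as spherical D$2k$-branes with a nonabelian gauge field. For $k\ge2$, the two actions have been compared for round spheres at leading order in the representation label $n$. In this paper we construct an off-shell map between the descriptions, in both directions. It covers time-dependent, non-spherical configurations with nonabelian scalars and gauge fields, in an arbitrary smooth background. We show that the full symmetrized-trace Born-Infeld and Chern-Simons actions agree under this map up to a relative error $O(n^{-2})$. For a round sphere of time-dependent radius, we evaluate both actions exactly at finite $n$. The energies of the two dielectric solutions differ at order $n^{-2}$, so the order of the error is optimal.

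## 1 Introduction

The coordinates of coincident D-branes are matrices. When they fail to commute, the branes couple to R-R fields of higher degree and behave as a brane of higher dimension [2]. The same bound state can be described on the higher dimensional brane, where the original branes appear as magnetic flux. Comparing the two descriptions tells us how noncommutative geometry is encoded in a gauge field.

Higher dimensional fuzzy spheres [4] give a nontrivial example. The space underlying a fuzzy $2k$-sphere is a bundle over $S^{2k}$ of dimension $k(k+1)$, and its fibre plays the role of a colour space [5]. The dual gauge field is therefore nonabelian [6, 7]. Kimura [1] compared the descriptions for $k=2,3,4$ in a constant R-R background. He found that the radius, the energy and the D0-brane charge of the static round sphere agree at leading order in $n$.

Several extensions are known. The leading-order comparison was carried to time-dependent radii in [8]. Corrections from the symmetrized trace were studied for the two-sphere in [9, 10], and [10] left the finite-$n$ action of the higher spheres as an open problem. The D0-brane charges agree exactly if the monopole label is shifted by one, as explained by the index theorem [11]. General fluctuations have been matched at leading order for a single brane with abelian flux [12]. Tachyon condensation gives another way to assign a shape and a gauge field to matrices [13].

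These results do not show that the two nonabelian actions agree away from spherical symmetry, nor to what accuracy. We address both questions for $k=1,\dots,4$. Put $\nu=n+k$, and let $N$ be the number of D0-branes and $T_0$ their tension. We construct a map between configurations under which

$$
|S_{D0}-S_{D2k}|\le {\rm const}\cdot\frac{NT_0}{\nu^{2}} , \tag{1}
$$

while each action is of order $NT_0$. We use no symmetry of the configuration, no equation of motion and no expansion of the square root. We also solve the finite-$n$ problem of [10], and show that the power in (1) cannot be improved.

The idea is to reduce both actions to one abelian action on the $k(k+1)$-dimensional space. The geometric picture is that of [5]; see also [14]. Howe, Lindström and Wulff [15] obtained the Myers action from an abelian action with extra fermionic directions, replacing brackets by commutators as a prescription. Our determinant calculation is a bosonic version of theirs. What we add is control of the passage to finite matrices, and a global map between branes of different dimension.

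Section 2 gives the rules for symmetrized traces on a fuzzy sphere. Section 3 applies them to D0-branes. The dual description and the proof of (1) are in section 4. Section 5 treats the round sphere at finite $n$, and section 6 contains a summary and discussions. The estimates and trace formulae are proved in appendices A and B.

## 2 Fuzzy sphere and symmetrized trace

We take hermitian generators of $SO(2m)$, with $A,B=0,\dots,2m-1$, obeying

$$
[J_{AB},J_{CD}]=2i(\delta_{AC}J_{BD}+\delta_{BD}J_{AC}-\delta_{AD}J_{BC}-\delta_{BC}J_{AD}). \tag{2}
$$

The Cartan generators are $H_i=J_{2i,2i+1}$, $i=0,\dots,m-1$. For a given integer $\nu$, let $V_m$ be the irreducible representation whose highest weight has

$$
H_0=\dots=H_{m-1}=n_m\equiv\nu-m+1 .
$$

The fuzzy $2k$-sphere is formed by $\hat G_\mu=J_{0\mu}$, $\mu=1,\dots,2k+1$, acting on $V_{k+1}$. Thus $n=n_{k+1}$ and $N=\dim V_{k+1}$.

The standard formulae for $\hat G_\mu\hat G_\mu$ and $\epsilon\,\hat G\cdots\hat G$ (appendix A of [1]) take the covariant form

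$$
\tfrac12(J_{AC}J_{BC}+J_{BC}J_{AC})=\big(\nu^2-(m-1)^2\big)\delta_{AB},\qquad {\rm Pf}\,J=\nu^m\varpi_m, \tag{3}
$$

where

$$
\varpi_m=\prod_{i=0}^{m-1}\frac{n_m+2i}{\nu}=1-\frac{m(m^2-1)}{6\nu^2}+O(\nu^{-4}). \tag{4}
$$

Hence $J/\nu$ satisfies the equations of

$$
Z_m=\{\xi\in so(2m):\ \xi\xi^T=1,\ {\rm Pf}\,\xi=1\}=SO(2m)/U(m)
$$

with no error of order $1/\nu$. This is why we expand in $\nu$.

The space $Z_m$ is a coadjoint orbit of dimension $2d_m=m(m-1)$. Its Poisson bracket is $\{\xi_{AB},\xi_{CD}\}=2(\delta_{AC}\xi_{BD}+\cdots)$, as in (2). We call its symplectic form $\omega_m$, with the convention that $\omega=dq\wedge dp$ gives $\{q,p\}=1$. The Weyl dimension formula reads

$$
\dim V_m=\prod_{0\le i<j<m}\frac{\nu+i+j-m+1}{i+j}
=\Big(\frac{\nu}{2\pi}\Big)^{d_m}\int_{Z_m}\frac{\omega_m^{d_m}}{d_m!}\,\big(1+O(\nu^{-2})\big). \tag{5}
$$

The leading coefficient is the symplectic volume, as usual. The next one vanishes because the shifts $i+j-m+1$ sum to zero.

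For hermitian matrices $Y=(Y_1,\dots,Y_l)$ and a function $\Phi(y)=\int dp\,\tilde\Phi(p)e^{ip\cdot y}$, we define

$$
\Phi(Y)=\int dp\,\tilde\Phi(p)\,e^{ip\cdot Y},\qquad {\rm STr}\,\Phi(Y)={\rm Tr}\,\Phi(Y). \tag{6}
$$

This is the Weyl calculus [16]. As a distribution in $\Phi$, it is supported in the convex hull of the expectation values of $Y$, so it extends to all smooth $\Phi$ by a cutoff. On polynomials it is the symmetrized product. Thus (6) is the prescription of [3], in a form which does not require a power series to converge.

For a smooth, $\nu$-independent function $g$ on $so(2m)$ we write $\hat g=g(J/\nu)$. We say that $Y$ has the *symbol* $y$, and write $Y\approx y$, if $Y=\hat g+O(\nu^{-2})$ in operator norm and $g|_{Z_m}=y$. Appendix A proves three rules for real $g$:

$$
g|_{Z_m}=0\ \Longrightarrow\ \hat g=O(\nu^{-2}), \tag{7}
$$

$$
-i\nu[\hat g_1,\hat g_2]\approx\{g_1,g_2\}, \tag{8}
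$$

$$
Y_a\approx y_a\ \Longrightarrow\ {\rm STr}\,\Phi(Y)=\dim V_m\,\big(\langle\Phi(y)\rangle+O(\nu^{-2})\big). \tag{9}
$$

Here $\langle\cdot\rangle$ is the invariant average over $Z_m$. The estimates are uniform for smooth families with compact parameter space. The absence of $1/\nu$ terms is an instance of the metaplectic correction in geometric quantization [17].

A Born-Infeld density may be singular far from the values taken by the symbols. In that case we use in (6) any smooth function which agrees with it near those values. By (9), this choice does not affect (1).

## 3 D0-branes in a general background

We write $\lambda=2\pi l_s^2$, so that $T_0=(2\pi\lambda)^kT_{2k}$. The large $\nu$ limit is taken with the length $L$ fixed, where

$$
L^2=\lambda\nu/2 .
$$

The background consists of $E=G+B$, the dilaton $\phi$ and $\mathcal C=\sum C^{(q)}e^B$. It is smooth and independent of $\nu$, with spacelike constant-time slices. Time runs over a fixed interval $[0,T]$.

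We first treat a general D$p$-brane, because the result is needed again in section 4. In static gauge the world-volume coordinates are $\sigma^a$ and the transverse matrices are $X^i$. Define

$$
D_a=\partial_a+i[A_a,\cdot\,],\qquad e_a=(\delta_a^b,\ D_aX^i),\qquad \Theta^{ij}=\frac i\lambda[X^i,X^j],
$$

and extend $\Theta$ by zero to a $10\times10$ matrix. The action of [2] is

$$
\begin{aligned}
S_{Dp}=&-T_p\int d^{p+1}\sigma\ {\rm STr}\Big(e^{-\phi}\sqrt{-\det\big(e^TE(1+\Theta E)^{-1}e+\lambda F\big)\det(1+\Theta E)}\Big)\\
&+T_p\int{\rm STr}\Big(P\big[\exp(\tfrac12\Theta^{ji}\iota_j\iota_i)\,\mathcal C\big]\wedge e^{\lambda F}\Big).
\end{aligned} \tag{10}
$$

The pullback $P$ is taken with $e_a$. The symmetrization acts on $X^i$, $D_aX^i$, $\Theta^{ij}$ and $\lambda F_{ab}$.

Let the Chan-Paton space be $V_m$, and consider the fields

$$
X^i=x^i(\sigma,J/\nu),\qquad A_a=\nu\,\mathcal A_a(\sigma,J/\nu), \tag{11}
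$$

with arbitrary smooth real functions $x^i$ and $\mathcal A_a$. By (8),

$$
D_aX^i\approx\partial_ax^i-\{\mathcal A_a,x^i\},\qquad \Theta^{ij}\approx-\frac{\{x^i,x^j\}}{2L^2},
$$

$$
\lambda F_{ab}\approx2L^2\big(\partial_a\mathcal A_b-\partial_b\mathcal A_a-\{\mathcal A_a,\mathcal A_b\}\big). \tag{12}
$$

On the product of the world-volume with $Z_m$ we introduce the map $x=(\sigma^a,x^i)$ to spacetime, and the closed two-form

$$
\mathcal F=2L^2\big(\omega_m+d(\mathcal A_a\,d\sigma^a)\big). \tag{13}
$$

This is Sternberg's minimal coupling form [18]. We shall show that

$$
S_{Dp}=S_*[x,\mathcal F]+O(\nu^{-2}\,T_p\dim V_m), \tag{14}
$$

where $S_*$ is the abelian action

$$
S_*[x,\mathcal F]=\frac{T_p}{(2\pi\lambda)^{d_m}}\int\Big(-e^{-\phi}\sqrt{-\det(x^*E+\mathcal F)}+x^*\mathcal C\wedge e^{\mathcal F}\Big). \tag{15}
$$

We assume throughout that the argument of this square root is positive.

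Let $\partial_u$ be a basis tangent to $Z_m$, and set $h_a=\partial_a-\{\mathcal A_a,\cdot\,\}$. From (13) we get $\mathcal F(h_a,\partial_u)=0$. In the frame $(h_a,\partial_u)$ we can therefore write

$$
\mathcal F=\mathcal F_h\oplus b,\qquad b=2L^2\omega_m,\qquad dx=(e,w).
$$

Comparison with (12) shows that $e_a=h_ax$, $\ \mathcal F_h=\mathcal F(h_a,h_b)$ and $wb^{-1}w^T$ are the symbols of $e_a$, $\lambda F_{ab}$ and $\Theta$. In the next two paragraphs $\Theta$ means $wb^{-1}w^T$.

For the Born-Infeld term we use

$$
\det(b+w^TEw)=\det b\,\det(1+\Theta E),\qquad w(b+w^TEw)^{-1}w^T=(1+\Theta E)^{-1}\Theta .
$$

Taking the Schur complement of the $Z_m$ block gives

$$
\det(x^*E+\mathcal F)=\det b\;\det(1+\Theta E)\;\det\big(e^TE(1+\Theta E)^{-1}e+\mathcal F_h\big). \tag{16}
$$

For the Chern-Simons term, choose the dual coframe $(d\sigma^a,\vartheta^u)$ so that $b=\sum_l\vartheta^{2l-1}\wedge\vartheta^{2l}$. For any form $\beta$, the part of $\beta\wedge e^b$ of top degree in $\vartheta$ is $b^{d_m}/d_m!$ times $\prod_l(1+\iota_{2l}\iota_{2l-1})\beta|_{\vartheta=0}$. On a pulled-back form, $\sum_l\iota_{2l}\iota_{2l-1}$ acts as $\frac12\Theta^{ji}\iota_j\iota_i$. Hence, in top degree,

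$$
x^*\mathcal C\wedge e^{\mathcal F}=P\big[\exp(\tfrac12\Theta^{ji}\iota_j\iota_i)\,\mathcal C\big]\wedge e^{\mathcal F_h}\wedge\frac{b^{d_m}}{d_m!}. \tag{17}
$$

By (16) and (17), the integrand of (15) is the integrand of (10) evaluated on the symbols, times $b^{d_m}/d_m!$. Since $b/2\pi\lambda=\nu\omega_m/2\pi$, equations (5) and (9) give (14).

For D0-branes we take $p=0$, $m=k+1$ and the gauge $A_t=0$. A configuration is then given by nine functions $x^i$ on $[0,T]\times Z_{k+1}$, extended smoothly to $so(2k+2)$ in any way. Its action is

$$
S_{D0}=S_*[x,\,2L^2\omega_{k+1}]+O(NT_0\nu^{-2}). \tag{18}
$$

The round sphere $X^\mu=\alpha\hat G_\mu$ corresponds to $x^\mu=r\,\xi_{0\mu}$ with $r=\alpha\nu$.

## 4 Dual description of deformed fuzzy sphere

### 4.1 D$2k$-branes with a monopole

We use polar coordinates $(\rho,\sigma^\alpha)$ in $\mathbb R^{2k+1}$. The world-volume coordinates are $(t,\sigma^\alpha)$, and the transverse ones are $\rho>0$ and $x^{2k+2},\dots,x^9$.

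The Chan-Paton bundle is associated with the spin bundle of $S^{2k}$ through the representation $V_k$, at the same value of $\nu$. Its label is therefore $n_k=n+1$, whereas [1] uses $n$. The spin connection is the $SO(2k)$ monopole. In an orthonormal frame of the unit sphere,

$$
F^{\rm mon}_{\alpha\beta}=\tfrac12J_{\alpha\beta},\qquad \alpha,\beta=1,\dots,2k. \tag{19}
$$

Replacing $n$ by $n+1$ in the Chern numbers of [1] gives exactly $N$, in accordance with [11]. With $\Omega_{2k}$ the volume of the unit sphere, this reads $N=\Omega_{2k}(2\pi)^{-k}\,{\rm Tr\,Pf}(J/2)$, or

$$
NT_0=T_{2k}\,\Omega_{2k}\,L^{2k}\,\varpi_k\dim V_k . \tag{20}
$$

The associated bundle with fibre $Z_k$ is $Z_{k+1}$ itself, with projection

$$
\Pi:Z_{k+1}\to S^{2k},\qquad \Pi(\xi)_\mu=\xi_{0\mu}.
$$

Indeed, over the north pole $\xi_{0,2k+1}=1$, and the remaining block $\xi_{\alpha\beta}$ lies in $Z_k$.

We now show that the form (13) of the monopole is $2L^2\omega_{k+1}$. Both forms are $SO(2k+1)$ invariant, so it suffices to compare them over the north pole. There the monopole's horizontal space is $d\xi_{\alpha\beta}=0$. By (19), the form $\mathcal F/2L^2$ is the direct sum of $\omega_k$ on the fibre and the matrix $\frac12\xi_{\alpha\beta}$ on the horizontal space.

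At the same points of $Z_{k+1}$, the $\xi_{\alpha\beta}$ obey the brackets of $Z_k$, and

$$
\{\xi_{0\alpha},\xi_{0\beta}\}=2\xi_{\alpha\beta},\qquad\{\xi_{0\alpha},\xi_{\beta\gamma}\}=0 .
$$

The symplectic form is minus the inverse of the Poisson tensor. Its horizontal block is $-(2\xi)^{-1}=\frac12\xi$, so the two forms coincide.

A general configuration has scalars as in (11) and the gauge field $A=A^{\rm mon}+\nu\mathcal A(t,\sigma,J/\nu)$. These are globally defined because $g\mapsto\hat g$ is equivariant. The scalars are functions on $[0,T]\times Z_{k+1}$, and $\mathcal A$ is a one-form on this space which vanishes along the fibres of $\Pi$. The matrices are $U(\dim V_k)$ fields and need not lie in $so(2k)$.

Applying (14) patch by patch and using (20), we obtain

$$
S_{D2k}=S_*[x,\,2L^2(\omega_{k+1}+d\mathcal A)]+O(NT_0\nu^{-2}). \tag{21}
$$

The coefficient of $S_*$ is the same as in (18), since $d_{k+1}=d_k+k$ and $T_0=(2\pi\lambda)^kT_{2k}$.

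The two descriptions thus lead to one functional. For D0-branes $\mathcal F$ is fixed and $x$ is free. For D$2k$-branes the angular part of $x$ is fixed to be $\Pi$, and $\mathcal F$ varies. It remains to relate the two by a diffeomorphism, for which we use Moser's method [19]. Below we abbreviate $\omega=\omega_{k+1}$.

### 4.2 From D$2k$-branes to D0-branes

We call a D$2k$-brane configuration *admissible* if the symbol of the magnetic field $F_{\alpha\beta}$ is everywhere an invertible $2k\times2k$ matrix, and the initial gauge field can be deformed to the monopole through such fields. The first condition says that the D0-brane density vanishes nowhere. No condition is placed on the scalars.

We use the deformation to extend $\mathcal A$ smoothly to $t\in[-1,T]$, with $\mathcal A=0$ at $t=-1$. On each time slice, $\omega+d\mathcal A$ is a direct sum of two nondegenerate blocks. There is therefore a unique vector field $h$ with

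$$
dt(h)=1,\qquad\iota_h(\omega+d\mathcal A)=0. \tag{22}
$$

Let $\Psi(t,\xi)=(t,\psi_t(\xi))$ be its flow, with $\psi_{-1}={\rm id}$. It exists on the whole interval because $Z_{k+1}$ is compact.

The form $\Psi^*(\omega+d\mathcal A)$ is closed and is annihilated by $\iota_{\partial_t}$. It is thus independent of $t$, and equals its initial value $\omega$. The diffeomorphism invariance of (15) gives

$$
S_*[x,\,2L^2(\omega+d\mathcal A)]=S_*[x\circ\Psi,\,2L^2\omega]. \tag{23}
$$

The dual D0-brane matrices are those built by (11) from the Cartesian components of $x\circ\Psi$.

### 4.3 From D0-branes to D$2k$-branes

Suppose that $(x^1,\dots,x^{2k+1})$ never vanishes, and let $\Pi_t:Z_{k+1}\to S^{2k}$ be its direction. We call the D0-brane configuration *admissible* if each $\Pi_t$ is a submersion with $\omega$ nondegenerate on its fibres, and $\Pi_0$ can be deformed to $\Pi$ through such maps. This is an open condition. It holds, for instance, for every configuration $C^1$-close to a round sphere.

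Extend $\Pi_t$ to $[-1,T]$ with $\Pi_{-1}=\Pi$. There is a unique vector field $h$ with $dt(h)=1$ which preserves $\Pi_t(\xi)$ and is $\omega$-orthogonal to the fibres of $\Pi_t$. Its flow $\Psi=(t,\psi_t)$, with $\psi_{-1}={\rm id}$, satisfies $\Pi_t\circ\psi_t=\Pi$. Hence $x\circ\Psi$ is in the static gauge of the D$2k$-branes.

Write $\Psi^*\omega=\psi_t^*\omega+dt\wedge\beta_t$. By orthogonality, $\beta_t$ vanishes on the fibres of $\Pi$. Closedness gives $\partial_t\psi_t^*\omega=d_Z\beta_t$, where $d_Z$ acts along $Z_{k+1}$. It follows that

$$
\Psi^*\omega=\omega+d\mathcal A,\qquad\mathcal A=\int_{-1}^t\beta_{t'}\,dt'. \tag{24}
$$

This $\mathcal A$ vanishes along the fibres, so it defines a nonabelian gauge field. It is admissible because $\psi_t^*\omega$ is nondegenerate. Once more the two values of $S_*$ are equal.

Combining (18), (21), (23) and (24), we arrive at our main result.

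*Every admissible D$2k$-brane configuration has a dual D0-brane configuration, and every admissible D0-brane configuration has a dual D$2k$-brane configuration. In any background as in section 3 for which the Born-Infeld density is positive, their actions (10) satisfy (1) with a constant independent of $n$. The estimate holds separately for the Born-Infeld and Chern-Simons terms.*

The maps do not depend on the background. In particular, the couplings to all R-R multipoles agree to the same accuracy.

## 5 Round sphere at finite $n$

We now take flat space with the constant R-R field strength of [1],

$$
C^{(2k+1)}=\frac{f}{2k+1}\,dt\wedge\iota_x(dx^1\wedge\cdots\wedge dx^{2k+1}).
$$

We compare $X^\mu=r(t)\hat G_\mu/\nu$ with D$2k$-branes at $\rho=r(t)>0$ carrying the monopole. We assume $|\dot r|<1$ and use

$$
z=\frac{r^4}{L^4},\qquad v=\dot r,\qquad c=\frac{f}{(2k+1)L^{2k}} .
$$

### 5.1 Exact Lagrangians

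All arguments of the symmetrized trace are now affine in $J$. We may therefore regard the density as a function $\Phi(\xi)$ on $so(2m)$, and replace it by its $SO(2m)$ average $\bar\Phi$. The average depends only on the skew eigenvalues $y_0,\dots,y_{m-1}$ of $\xi$.

Let $\Delta(y)=\prod_{i<j}(y_j^2-y_i^2)$. Appendix B shows that

$$
\Delta\,\bar\Phi=\det[\varphi_j(y_i)]\quad\Longrightarrow\quad
{\rm STr}\,\Phi(J/\nu)={\rm Tr}\,\det_{0\le i,j<m}\left[\frac{\varphi_j^{(2i)}(H_i/\nu)}{(2i)!}\right], \tag{25}
$$

where $\varphi^{(2i)}$ is the $2i$-th derivative. The $H_i$ commute, so the right side is a finite sum over weights.

For D0-branes, $\dot X^\mu=v\,\xi_{0\mu}$ and $\Theta=-\sqrt z\,\xi'$, where $\xi'=(\xi_{\mu\nu})$. The Born-Infeld density obeys

$$
\Phi^2=\det(1-\sqrt z\,\xi')\,(1-v^2Q),\qquad Q=\xi_{0\mu}\big[(1-\sqrt z\,\xi')^{-1}\big]_{\mu\mu'}\xi_{0\mu'} .
$$

Put $U_j=1+zy_j^2$, and let $t_j$ be the squared projection of the unit vector in direction $0$ on the $j$-th eigenplane of $\xi$. The Schur complement gives

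$$
\prod_jU_j=\det(1-\sqrt z\,\xi')(1+zQ),\qquad
\frac1{1+zQ}=\big[(1-\sqrt z\,\xi)^{-1}\big]_{00}=\sum_j\frac{t_j}{U_j}.
$$

Eliminating $Q$ and using $\sum_jt_j=1$, we find

$$
\Phi=\prod_{j=0}^kU_j^{1/2}\,\Big(\sum_{j=0}^kt_jW_j\Big)^{1/2},\qquad W_j=\frac{1-v^2y_j^2}{1+zy_j^2}. \tag{26}
$$

The expectation values of $J/\nu$ have $|y_j|\le n/\nu$. Hence $\Phi$ is smooth near the support of (6), and needs no modification.

Under the group average the unit vector is uniform on $S^{2k+1}\subset\mathbb C^{k+1}$, so $(t_j)$ is uniform on the simplex. By the Hermite-Genocchi formula, the mean of $g^{(k)}(\sum t_jW_j)$ is $k!\sum_ig(W_i)/\prod_{j\ne i}(W_i-W_j)$. We apply this to $g(W)=W^{k+1/2}$ and use

$$
W_i-W_j=-\frac{(z+v^2)(y_i^2-y_j^2)}{U_iU_j}.
$$

The result is

$$
\bar\Phi=\sum_{i=0}^k\varphi_k(y_i)\prod_{j\neq i}\frac{U_j^{3/2}}{y_i^2-y_j^2}=\frac{\det[\varphi_j(y_i)]}{\Delta(y)},
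$$

where

$$
\varphi_j=y^{2j}(1+zy^2)^{3/2}\ \ (j<k),\qquad
\varphi_k=\frac{(2k)!!}{(2k+1)!!}\,\frac{(-1)^k(1-v^2y^2)^{k+1/2}}{(z+v^2)^k}. \tag{27}
$$

The Chern-Simons density is proportional to $\epsilon\,X\Theta\cdots\Theta$ and equals $c\,r^{2k+1}{\rm Pf}\,\xi$. With (3) and (25), the complete D0-brane Lagrangian for every $n$ is

$$
\mathcal L_{D0}=-T_0\,{\rm Tr}_{V_{k+1}}\det_{0\le i,j\le k}\left[\frac{\varphi_j^{(2i)}(H_i/\nu)}{(2i)!}\right]+NT_0\,\varpi_{k+1}\,c\,r^{2k+1}. \tag{28}
$$

For $k\ge2$ this is the expression asked for in section 5 of [10].

As examples, put $a=z/\nu^2$ and $u=v^2/\nu^2$. For $k=1$, $n=1$ the trace in (28) is

$$
\frac{2(1+2a-2u-3au)}{\sqrt{(1+a)(1-u)}},
$$

in agreement with [10]. For the static four-sphere with $n=1$ it is $4(1+7a+16a^2+8a^3)/(1+a)^2$.

On the D$2k$-branes $\lambda F=L^2\xi$, and the density is $L^{2k}\sqrt{1-v^2}\prod_j(z+y_j^2)^{1/2}$. With $\chi_j=y^{2j}\sqrt{z+y^2}$, equations (20) and (25) give

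$$
\mathcal L_{D2k}=\frac{NT_0}{\varpi_k}\left(-\frac{\sqrt{1-v^2}}{\dim V_k}\,{\rm Tr}_{V_k}\det_{0\le i,j<k}\left[\frac{\chi_j^{(2i)}(H_i/\nu)}{(2i)!}\right]+c\,r^{2k+1}\right). \tag{29}
$$

### 5.2 The first difference between the two descriptions

Define

$$
s=\frac z{1+z},\qquad q=\frac{v^2}{1-v^2},\qquad M=(1+z)^{k/2}\sqrt{1-v^2}.
$$

The expansions of the two Lagrangians are derived in appendix B. Up to $O(\nu^{-4})$,

$$
\frac{\mathcal L_{D0}}{NT_0}=-M\Big(1-\frac{k}{6\nu^2}\big[3k^2s-(2k^2-4k+3)s^2-3kq+(4k-6)sq-q^2\big]\Big)+\varpi_{k+1}\,c\,r^{2k+1}, \tag{30}
$$

$$
\frac{\mathcal L_{D2k}}{NT_0}=-M\Big(1+\frac{k(k-1)}{6\nu^2}\,s\,\big[5-k+2(k-2)s\big]\Big)+\frac{c\,r^{2k+1}}{\varpi_k}. \tag{31}
$$

They differ at order $\nu^{-2}$, so the power in (1) is attained. To see that this is not an artefact of the identification of radii, we compare the static solutions.

At leading order the extremum lies at

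$$
(2k+1)\,c\,r^{2k+1}=2ks\,(1+z)^{k/2}. \tag{32}
$$

Along these solutions $d\log c/d\log r=-1-(2k-4)(1-s)$. The extremum is thus nondegenerate for $k\ge2$, and for $k=1$ when $s\ne\frac12$. The first correction to its energy is then the correction to the potential evaluated at (32). Using (4) in (30) and (31), we obtain

$$
E_{D0}-E_{D2k}=\frac{NT_0}{\nu^2}\,\frac{k\,s\,(1+z)^{k/2}}{6}\,\big[5-4k+(2k-1)s\big]+O(NT_0\nu^{-4}). \tag{33}
$$

For $0<s<1$ the bracket is positive when $k=1$ and negative when $k=2,3,4$. A redefinition of the radius moves an extremum but does not change its value. Hence no such redefinition removes (33).

We can check (33) against [1] for $k=2$ and small $z$. There the energies above $NT_0$ are proportional to $n(n+1)(n+2)(n+3)(n+4)$ for D0-branes and, after the shift of the monopole label, to $(n+2)^5$ for D4-branes. Their ratio is $1-5/\nu^2+\cdots$, and both equal $NT_0z/5$ at leading order. The difference is $-NT_0z/\nu^2$, as (33) requires.

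## 6 Summary and Discussions

We have shown that D0-branes on a deformed fuzzy $2k$-sphere and nonabelian D$2k$-branes are two gauge choices of one abelian action on $SO(2k+2)/U(k+1)$, up to relative order $\nu^{-2}$. The comparison of [1] is the leading term for the static round sphere. Two shifts are needed to reach this accuracy. The monopole label must be $n+1$, and the radius is $\alpha(n+k)$. Both follow from using the same $\nu$ in the two descriptions.

The result has two limitations. First, the symbols are held fixed as $n$ grows, so modes whose angular momentum or colour spin grows with $n$ are not covered. Neither are configurations whose D0-brane density vanishes somewhere.

Second, our statements concern the bosonic symmetrized-trace actions (10), which are known to receive corrections in string theory [22]. Since $\nu^{-2}=(\pi l_s^2/L^2)^2$, the difference (33) has the size of an $\alpha'^2$ correction. If both descriptions represent the same string state, the omitted terms should cancel it. We have not shown this, but (33) gives a definite number against which they can be tested.

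## A Estimates for symmetrized products

Write $\theta\cdot J=\sum_{A<B}\theta_{AB}J_{AB}$, $\ \mathcal U(\theta)=e^{i\theta\cdot J/\nu}$, $\ \hbar=1/\nu$ and $\tau=1+|\theta|+|\eta|$. The matrix $\mathcal U$ is unitary and $\|J_{AB}/\nu\|\le1$. By Duhamel's formula, each derivative of $\mathcal U$ is bounded uniformly in $\theta$ and $\nu$. By (6), $\|\hat g\|$ is also bounded uniformly in $\nu$.

For $\hbar\tau$ smaller than a fixed constant, the Baker-Campbell-Hausdorff series converges and gives $\mathcal U(\theta)\mathcal U(\eta)=\mathcal U(\zeta)$ with

$$
\zeta=\theta+\eta+\hbar\zeta_1+\hbar^2\zeta_2+\cdots,\qquad|\partial_\hbar^j\zeta|\le C_j\tau^{j+1}.
$$

Here $\zeta_1\cdot\xi=-\frac12\{\theta\cdot\xi,\eta\cdot\xi\}$ is odd under $\theta\leftrightarrow\eta$, and $\zeta_2$ is even. Taylor's theorem yields

$$
\mathcal U(\theta)\mathcal U(\eta)=\Big[1+\hbar\,\zeta_1\!\cdot\partial+\hbar^2\big(\zeta_2\!\cdot\partial+\tfrac12(\zeta_1\!\cdot\partial)^2\big)\Big]\mathcal U(\theta+\eta)+O(\hbar^3\tau^6),
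$$

where the derivatives act only on $\mathcal U$. For larger $\hbar\tau$ this formula is trivially true, since every term is $O(\hbar^3\tau^6)$.

The support of (6) lies in a fixed ball, so we may cut off $g_1$ and $g_2$ outside it. Integrating against their rapidly decreasing Fourier transforms gives

$$
\hat g_1\hat g_2=\Big(g_1g_2+\frac{i}{2\nu}\{g_1,g_2\}+\frac1{\nu^2}C_2(g_1,g_2)\Big)(J/\nu)+O(\nu^{-3}). \tag{A.1}
$$

The operator $C_2$ is bidifferential and symmetric. The error is bounded by finitely many derivatives of $g_1$ and $g_2$, which gives the uniformity in parameters. Formula (A.1) is the standard star product on the dual of a Lie algebra [23], with a remainder bound.

The antisymmetric part of (A.1) is (8). The symmetric part is

$$
\tfrac12(\hat g_1\hat g_2+\hat g_2\hat g_1)=\widehat{g_1g_2}+O(\nu^{-2}). \tag{A.2}
$$

To prove (7), let $R_a$ be the entries of $\xi\xi^T-1$ together with ${\rm Pf}\,\xi-1$. Their common zero set is $Z_m$. On $Z_m$ the common kernel of their differentials consists of the antisymmetric matrices anticommuting with $\xi$, which is the tangent space. By Hadamard's lemma and a partition of unity, any $g$ vanishing on $Z_m$ equals $\sum_aR_ag_a$ with smooth $g_a$. Equation (3) says that $\hat R_a=O(\nu^{-2})$. Then (A.2) gives (7).

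To prove (9), let $Y_a=\hat g_a+O(\nu^{-2})$ and $K(\kappa)=(e^{i\kappa\,p\cdot g})(J/\nu)$ for $0\le\kappa\le1$. By (A.2),

$$
\frac{dK}{d\kappa}=\frac i2\big(p\cdot Y\,K+K\,p\cdot Y\big)+O(\nu^{-2}),
$$

with a constant growing at most polynomially in $p$. The derivative of $e^{-i\kappa p\cdot Y/2}Ke^{-i\kappa p\cdot Y/2}$ is then bounded by the same error, and $K(0)=1$. Therefore $e^{ip\cdot Y}=K(1)+O(\nu^{-2})$. Integration against $\tilde\Phi(p)$ gives

$$
\Phi(Y)=\widehat{\Phi\circ g}+O(\nu^{-2}).
$$

Inside the trace we may average $\Phi\circ g$ over $SO(2m)$. On $Z_m$ the average is the constant $\langle\Phi(y)\rangle$, so (7) gives (9).

## B Symmetrized trace of invariant functions

We first prove (25). Harish-Chandra's restriction theorem [20] states that, for an invariant polynomial $P$ and an invariant function $\mathcal X$,

$$
\Delta\cdot\big(P(\partial)\mathcal X\big)=P(\partial)(\Delta\,\mathcal X)
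$$

on the Cartan subalgebra. On the right, $P$ and $\mathcal X$ are restricted before differentiating.

Take $\mathcal X(\theta)={\rm Tr}\,e^{\theta\cdot J/\nu}$, so that $P(\partial)\mathcal X(0)={\rm STr}\,P(J/\nu)$. Applying $\Delta(\partial)$ to both sides at $\theta=0$ gives

$$
\big(\Delta(\partial)\Delta\big)\,{\rm STr}\,P(J/\nu)={\rm Tr}\,\big[\Delta(\partial)(\Delta P)\big](H/\nu). \tag{B.1}
$$

Both sides are compactly supported distributions in $P$. By polynomial approximation and averaging, (B.1) therefore holds for smooth invariant functions.

The weights are permutation symmetric and $\Delta P$ is antisymmetric. Under the trace we may thus replace $\Delta(\partial)$ by $m!\prod_i\partial_i^{2i}$. Since $\Delta(\partial)\Delta=m!\prod_i(2i)!$, we obtain (25).

For the expansion in $1/\nu$ we use Kirillov's character formula [21],

$$
\frac{{\rm Tr}\,e^{i\theta\cdot J/\nu}}{\dim V_m}=\prod_{i<j,\,\pm}\frac{(\theta_i\pm\theta_j)/\nu}{\sin\big((\theta_i\pm\theta_j)/\nu\big)}\ \big\langle e^{i\theta\cdot\xi}\big\rangle_{\mathcal O}.
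$$

The orbit $\mathcal O$ has skew eigenvalues $y_i=1+\delta_i/\nu$, with $\delta_i=2i-m+1$. For small $|\theta|/\nu$ the prefactor is $1+(m-1)|\theta|^2/3\nu^2+O(|\theta|^4/\nu^4)$. For larger $|\theta|/\nu$ the resulting estimate is trivial, because the left side and the orbit average are bounded by one. Hence, for smooth invariant $P$,

$$
\frac{{\rm STr}\,P}{\dim V_m}=\Big(P-\frac{m-1}{3\nu^2}\nabla^2P\Big)\Big|_{\mathcal O}+O(\nu^{-4}),\qquad\nabla^2P=\Delta^{-1}\sum_i\partial_i^2(\Delta P).
$$

Let $P_d(y)=P(y,\dots,y)$ and $\mathcal K=(\partial_0^2-\partial_0\partial_1)P$, and evaluate everything at $y_i=1$. There

$$
\nabla^2P=\frac{P_d''}{m}+(m-1)P_d'+(m^2-1)\mathcal K .
$$

Also $\sum\delta_i=\sum\delta_i^3=0$ and $\sum\delta_i^2=m(m^2-1)/3$, so that $P|_{\mathcal O}=P_d+m(m^2-1)\mathcal K/6\nu^2+O(\nu^{-4})$. Together these give

$$
\frac{{\rm STr}\,P}{\dim V_m}=P_d\Big(1-\frac{m-1}{6\nu^2}\,\mathcal B\Big)+O(\nu^{-4}),
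$$

$$
\mathcal B=\frac{(m+1)(m-2)\mathcal K+\frac2mP_d''+2(m-1)P_d'}{P_d}. \tag{B.2}
$$

For D$2k$-branes, $m=k$ and $P=\prod_je^{\gamma(y_j)}$ with $\gamma=\frac12\log(z+y^2)$. Then $\mathcal K/P_d=\gamma''$, $\ \gamma'=1-s$ and $\gamma''=(1-s)(2s-1)$. We get

$$
\mathcal B=k(1-s)\big[k+1+2(k-2)s\big].
$$

Including the factor $1/\varpi_k$ of (29) gives (31).

For D0-branes, $m=k+1$ and $P$ is the average of (26). Put $\gamma=\frac12\log(1+zy^2)$ and $\mu=\frac12\log W(y)$, so that $\log P_d=m\gamma+\mu$. For a displacement $\varepsilon$ with $\sum\varepsilon_j=0$, the simplex averages are

$$
\overline{\textstyle\sum t_j\varepsilon_j}=0,\qquad
\overline{\textstyle\sum t_j\varepsilon_j^2}=\frac{|\varepsilon|^2}{m},\qquad
\overline{\big(\textstyle\sum t_j\varepsilon_j\big)^2}=\frac{|\varepsilon|^2}{m(m+1)}.
$$

Expanding (26) to second order in $\varepsilon$ gives

$$
\frac{\mathcal K}{P_d}=\gamma''+\frac{\mu''}{m}+\frac{2m+1}{m(m+1)}\,\mu'^2 .
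$$

Substitution in (B.2) yields

$$
\mathcal B=k\big[(\log P_d)''+2(\log P_d)'\big]+2(k+1)\gamma'^2+4\gamma'\mu'+(2k-1)\mu'^2 .
$$

Finally $\gamma'=s$, $\ \mu'=-s-q$, and the square bracket equals $k(3s-2s^2)-3q-2q^2$. This gives (30).
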